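# Quantile spectral processes: Simultaneous inference over frequencies, quantile levels and bandwidths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Copula spectral density kernels describe all pairwise copulas of a stationary time series. The distribution of their rank-based estimators, however, has been available only at finitely many fixed frequencies and for a single bandwidth sequence. We prove a Gaussian approximation, with polynomially small error, for smoothed rank-based copula periodograms. It holds simultaneously over all frequencies, all pairs of quantile levels, a continuum of bandwidths, and all pairs of components of a series whose dimension may grow with the sample size. The strong mixing coefficients need only decay like $k^{-a}$ for some $a>1$, and no moments or densities are required. The approximating field can be simulated from the data. This yields asymptotically exact simultaneous confidence bands, multiscale tests and adaptive estimators. A minimax lower bound shows that the exponent limiting the admissible bandwidths is sharp. It also shows that, under the mixing assumption alone, the bands have optimal width up to an arbitrarily small power of the sample size. The main tool is a maximal inequality for strongly mixing vectors in which the mixing term is not multiplied by the dimension.

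## 1. Introduction

Spectra based on quantiles and copulas replace the autocovariances of a time series by covariances of level-crossing indicators. They exist without moment assumptions, and they register time-irreversibility, asymmetric tail dynamics and dependence without correlation. Versions of this idea are due to Hong [11], Li [15], Hagemann [9] and Dette *et al.* [6]. The basic distribution theory is that of Kley *et al.* [12]. They show, under geometrically decaying dependence, that the smoothed rank-based periodogram at a fixed frequency converges to a Gaussian process indexed by the quantile levels. Baruník and Kley [2] extend this to vector series of fixed dimension.

A spectrum is read as a curve, though. One looks for a peak, or for a non-vanishing imaginary part, at frequencies that are not known beforehand, and usually at several bandwidths. Fixed-frequency results do not justify this practice. Nor can they be strengthened to weak convergence in the frequency argument, since the limits at distinct frequencies are independent. Goto *et al.* [8] identify this lack of uniformity, along with the choice of the bandwidth, as a major obstacle to inference. They avoid it by integrating the spectrum over frequencies, which gives up sensitivity to narrow features.

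More is known for covariance-based spectra. Woodroofe and Van Ness [20] and Liu and Wu [16] obtain extreme value limits for the maximal deviation over a grid of frequencies. Neumann and Paparoditis [17] construct bands for Gaussian series. The closest results to ours are two recent Gaussian approximations. Chang *et al.* [3] allow exponentially large dimension, but assume geometric mixing, sub-Gaussian tails and a truncation lag of smaller order than $n^{1/9}$. Kreiss, Leucht and Paparoditis [13] treat univariate Bernoulli shifts, under conditions that tie the bandwidth to the decay of dependence. These results concern one bandwidth at a time, and involve neither ranks nor a continuum of quantile levels.

Our first objective is a simultaneous distribution theory for the estimator of [12]. Theorem 3.1 shows that the probability that the estimation error stays within a given band may be computed as if the periodogram ordinates were independent Gaussian kernels. It also shows that the covariances of these kernels may be estimated. The mixing rate required is $k^{-a}$ with $a>1$, the usual condition for absolute convergence of the series that defines the spectrum.

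Our second objective is to find where such a theory must stop. If the spectrum is Hölder continuous of order $\chi$ in the quantile levels, the approximation holds for bandwidths between $n^{-1+\varepsilon}$ and $n^{-\beta-\varepsilon}$, where

$$
\beta:=\max(\beta_a,\,1-\chi),\qquad 
\beta_a:=\begin{cases}(3-a)/(1+a),&1<a\le 2,\\ 0,&a>2.\end{cases}\tag{1.1}
$$

Mixing alone gives $\chi=1-1/a$. Theorem 5.1 shows that, when $\beta>0$, the approximation fails at bandwidths of order $n^{-\beta}$, and that no estimator converges faster than $n^{-(1-\beta)/2}$.

The proof uses the smooth-maximum method of Chernozhukov, Chetverikov and Kato [4]. The obstacle is that polynomial strong mixing gives only polynomial tail bounds (Rio [19], Chapter 6). A union bound multiplies these by the number of indices, as in the inequality of Babii, Ghysels and Striaukas [1], and here that number is far too large. Lemma A.1 removes this factor. It alternates small union bounds with the stopping argument of Hoffmann-Jørgensen [10], a type of argument used under mixing by Peligrad [18].

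Section 2 contains the definitions and Section 3 the main theorem. Section 4 gives its statistical consequences, Section 5 the lower bound, and Section 6 some conclusions. The main theorem is proved in the Appendix.

## 2. Smoothed rank-based periodograms and their Gaussian counterparts

Let $X_t=(X_t^{(1)},\dots,X_t^{(d)})$, $t\in\mathbb Z$, be strictly stationary with continuous marginal distribution functions $F_r$, and put $U_t^{(r)}:=F_r(X_t^{(r)})$. We observe $X_0,\dots,X_{n-1}$.

A *level* is a pair $x=(r,\tau)$ with $1\le r\le d$ and $\tau\in[0,1]$. For two levels of the same component, write $|x-x'|:=|\tau-\tau'|$. With $Y_t(x):=I\{U_t^{(r)}\le\tau\}-\tau$, the *copula spectral density kernel* is

$$
f_{xy}(\omega):=\frac1{2\pi}\sum_{k\in\mathbb Z}\gamma_k(x,y)e^{-\mathrm ik\omega},\qquad \gamma_k(x,y):=\mathbb E\,Y_k(x)Y_0(y).
$$

Let $\hat F_r$ be the empirical distribution function of the $r$th component, and let $\omega_s:=2\pi s/n$. For a kernel $W$ and a bandwidth $b$, put $W_b(u):=\sum_{j\in\mathbb Z}b^{-1}W((u+2\pi j)/b)$. The *smoothed rank-based copula periodogram* of [12, 2] is

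$$
\hat G_b^{xy}(\omega):=\frac{2\pi}n\sum_{s=1}^{n-1}W_b(\omega-\omega_s)\frac{d_R^x(\omega_s)\overline{d_R^y(\omega_s)}}{2\pi n},\qquad 
d_R^x(\lambda):=\sum_{t=0}^{n-1}I\{\hat F_r(X_t^{(r)})\le\tau\}e^{-\mathrm i\lambda t}.
$$

We index its error by $\theta=(b,\omega,x,y,\varphi)$, with $\omega,\varphi\in\mathbb R/2\pi\mathbb Z$:

$$
\mathbb G_n(\theta):=\sqrt{nb}\;\Re\Big[e^{\mathrm i\varphi}\big\{\hat G_b^{xy}(\omega)-(W_b*f_{xy})(\omega)\big\}\Big].\tag{2.1}
$$

Here $*$ is convolution on the circle. The angle $\varphi$ lets us treat real parts, imaginary parts and moduli together.

Let $g=(g(\omega_s))_{0<s<n/2}$ be a family of non-negative definite Hermitian kernels on the set of levels. Let $N_s$, $0<s<n/2$, be independent centered complex Gaussian fields with

$$
N_s(y,x)=\overline{N_s(x,y)},\qquad \mathbb E\,N_s(x,y)\overline{N_s(x',y')}=g_{xx'}(\omega_s)\overline{g_{yy'}(\omega_s)}.
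$$

Put $N_{n-s}:=\overline{N_s}$, and $N_{n/2}:=0$ if $n$ is even. The Gaussian counterpart of (2.1) is

$$
Z_g(\theta):=\sqrt{nb}\;\Re\Big[e^{\mathrm i\varphi}\frac{2\pi}n\sum_{s=1}^{n-1}W_b(\omega-\omega_s)N_s(x,y)\Big].\tag{2.2}
$$

We use two choices of $g$. The first is $f$, for which we take versions of the $N_s$ that are continuous in the levels. The second is a pilot estimator $\tilde f$, defined as $\hat G_{\tilde b}$ with the uniform kernel on $[-\pi,\pi]$ and some bandwidth $\tilde b$. We write $\mathbb P^*$ for probability conditional on the data.

**Remark 2.1.** The field $Z_{\tilde f}$ can be simulated directly. By construction, $\tilde f_{xy}(\omega_s)=\sum_k\psi_k(x)\overline{\psi_k(y)}$, where $\psi_k(x)$ is a multiple of $d_R^x(\omega_k)$. One may take $N_s(x,y)=\sum_{k,l}\xi_{kl}\psi_k(x)\overline{\psi_l(y)}$, where, independently for each $s$, the matrix $(\xi_{kl})$ is drawn from the Gaussian unitary ensemble with $\mathbb E|\xi_{kl}|^2=1$.

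## 3. Simultaneous asymptotics of smoothed rank-based periodograms

Let $\alpha(k)$ be the supremum of $|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|$ over $A\in\sigma(X_t,\,t\le0)$ and $B\in\sigma(X_t,\,t\ge k)$. Fix $a>1$, $K\ge1$ and $\chi\in[1-1/a,1]$. The process may depend on $n$.

**(M)** *We have $\alpha(k)\le Kk^{-a}$ for all $k\ge1$, and $d\le Kn^{(a-1)/2}$.*

**(H)** *We have $|f_{xy}(\omega)-f_{x'y}(\omega)|\le K|x-x'|^\chi$ for all $\omega$, all $y$, and all levels $x,x'$ of the same component.*

**(W)** *The kernel $W$ is an even real function of bounded variation that vanishes outside $[-\pi,\pi]$ and has integral one.*

Assumption (W) is that of [12]. For $\chi=1-1/a$, assumption (H) follows from (M) after enlarging $K$; see (A.1). In that case $\beta=1/a$.

Fix $0<\varepsilon<(1-\beta)/2$, and let $\Theta_n$ be the set of all $\theta$ whose bandwidth lies in

$$
\mathcal B_n:=[\,n^{-1+\varepsilon},\;n^{-\beta-\varepsilon}\,].
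$$

The pilot bandwidth $\tilde b\in\mathcal B_n$ is arbitrary and may depend on the data. For a function $u$ on $\Theta_n$, the event $\{\mathbb G_n\le u\}$ means that $\mathbb G_n(\theta)\le u(\theta)$ for every $\theta\in\Theta_n$.

**Theorem 3.1.** *Assume (M), (H) and (W). There are constants $c,C>0$, depending only on $a,K,\chi,\varepsilon$ and $W$, such that the following statements hold.*

*(i) For every function $u:\Theta_n\to[n^{-c},\infty]$,*
$$\big|\mathbb P(\mathbb G_n\le u)-\mathbb P(Z_f\le u)\big|\le Cn^{-c}.$$

*(ii) Outside an event of probability at most $Cn^{-c}$, for all such $u$,*
$$\big|\mathbb P^*(Z_{\tilde f}\le u)-\mathbb P(Z_f\le u)\big|\le Cn^{-c}.$$

*(iii) Each of $\sup_{\Theta_n}|Z_f|$ and $\sup_{\Theta_n}|\mathbb G_n|$ is at most $C\sqrt{\log n}$ with probability at least $1-Cn^{-c}$.*

*The statements remain true if $W_b*f$ is replaced by $f$ in (2.1) for those bandwidths that satisfy*
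$$
\|W_b*f-f\|_\infty\le Kn^{-\varepsilon/2}(nb)^{-1/2}.\tag{3.1}
$$

**Remark 3.1.** No regularity is required of $u$. Taking $u=\infty$ outside a subset of $\Theta_n$ restricts the theorem to that subset. No lower bound on variances is assumed, which matters because they vanish at the levels $0$ and $1$.

**Remark 3.2.** Under geometric mixing, $a$ may be taken arbitrarily large. The theorem then covers every bandwidth sequence allowed in [12], and every polynomial growth of $d$.

**Remark 3.3.** Suppose that $|1-\int W(u)\cos(tu)\,du|\le C|t|^s$ for some $s>a-1$. Under (W), this is automatic when $a<3$. Since $|\gamma_k|\le K|k|^{-a}$, we get $\|W_b*f-f\|_\infty\le Cb^{a-1}$. Hence, after enlarging $K$, condition (3.1) holds throughout $\mathcal B_n$ whenever $\beta\ge1/(2a-1)$. This includes the case $\chi=1-1/a$ and all cases with $a\le2$.

## 4. Confidence bands, tests and bandwidth choice

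### 4.1. Simultaneous confidence bands

Let $\mathcal S\subset\Theta_n$, and let $\sigma:\mathcal S\to[\sigma_0,1/\sigma_0]$ be a deterministic weight. Denote by $\hat c_v$ the $v$-quantile of $\sup_{\mathcal S}|Z_{\tilde f}|/\sigma$ under $\mathbb P^*$.

**Corollary 4.1.** *Assume (M), (H), (W) and $\sup_{\mathcal S}\operatorname{Var}Z_f(\theta)\ge\sigma_0^2$. Then, with $C$ depending also on $\sigma_0$,*
$$
\sup_{0<v<1}\Big|\mathbb P\big(|\mathbb G_n(\theta)|\le\hat c_v\,\sigma(\theta)\text{ for all }\theta\in\mathcal S\big)-v\Big|\le Cn^{-c}.
$$

*Proof.* Let $\Phi$ be the distribution function of $\sup_{\mathcal S}|Z_f|/\sigma$. It is continuous, being that of a non-degenerate continuous seminorm of a centered Gaussian element. The variance condition gives $\Phi(t)\le Ct$.

Use Theorem 3.1 for $t\ge n^{-c}/\sigma_0$, and monotonicity for smaller $t$. The distribution function of $\sup_{\mathcal S}|\mathbb G_n|/\sigma$ is then uniformly within $Cn^{-c}$ of $\Phi$. Outside an event of probability $Cn^{-c}$, so is the conditional distribution function of $\sup_{\mathcal S}|Z_{\tilde f}|/\sigma$. Outside that event, $\hat c_v$ therefore lies between the quantiles of $\Phi$ of orders $v\pm Cn^{-c}$, and the claim follows. $\square$

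The variance condition holds automatically, for small $\sigma_0$ and large $n$, if $\mathcal S$ contains all frequencies for some $b$, some $x=y=(r,1/2)$ and $\varphi=0$. Indeed, $f_{xx}$ is bounded and Hölder continuous by (A.1), and $\int f_{xx}=1/4$. So $f_{xx}(\omega)\ge1/(16\pi)$ at some $\omega$ bounded away from $\pi\mathbb Z$. At that frequency the variance is $2\pi f_{xx}^2(\omega)\int W^2+o(1)$.

In particular, take $\mathcal S=\Theta_n$ and $\sigma=1$. With probability $v+O(n^{-c})$,

$$
\big|\hat G_b^{xy}(\omega)-(W_b*f_{xy})(\omega)\big|\le\frac{\hat c_v}{\sqrt{nb}}\qquad\text{for all }b\in\mathcal B_n\text{ and all }\omega,x,y,\tag{4.1}
$$

and $\hat c_v=O_P(\sqrt{\log n})$. Under (3.1), the same holds with $f$ in place of $W_b*f$.

### 4.2. Multiscale tests

A univariate series is pairwise time-reversible if and only if $\Im f\equiv0$. Two components are independent at each individual lag if and only if their cross-kernel vanishes. Under either hypothesis the corresponding part of $W_b*f$ vanishes for every $b$, so there is no bias. Corollary 4.1, with the appropriate $\mathcal S$, thus gives asymptotically exact tests under its variance condition.

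By Theorem 3.1(iii), the reversibility test is consistent as soon as $\sqrt{nb}\,\|W_b*\Im f\|_\infty$ exceeds a large multiple of $\sqrt{\log n}$ for some $b\in\mathcal B_n$. A peak of width $b$ at this threshold has area of order $\sqrt{b\log n/n}$. This is below the $n^{-1/2}$ resolution of the integrated spectrum in [8].

### 4.3. Bandwidth choice

Because (4.1) is simultaneous in $b$, the bandwidth may be chosen from the data. Consider, for example, the rule of Lepski [14]. Take $v=1-1/\log n$ and $\hat\lambda:=\hat c_v+\sqrt{\log n}$. Let $\hat b$ be the largest dyadic $b\in\mathcal B_n$ such that $\|\hat G_b-\hat G_{b'}\|_\infty\le2\hat\lambda/\sqrt{nb'}$ for all dyadic $b'\le b$ in $\mathcal B_n$.

Suppose that $\|W_b*f-f\|_\infty\le Cb^s$ for some unknown $s$ with $\beta+\varepsilon<1/(2s+1)<1-\varepsilon$. Let $b^*$ be the largest dyadic $b$ with $Cb^s\le\sqrt{\log n/(nb)}$. On the event (4.1), the triangle inequality gives $\hat b\ge b^*$, and hence $\|\hat G_{\hat b}-f\|_\infty\le3\hat\lambda/\sqrt{nb^*}$. Therefore

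$$
\|\hat G_{\hat b}-f\|_\infty=O_P\big((\log n/n)^{s/(2s+1)}\big).
$$

## 5. Optimality

**Theorem 5.1.** *Assume (W) and $\beta>0$. There is $c_*>0$ such that, for every $z>0$, there are $K$ and $c'>0$ with the following property. Let $d=1$, let $x$ be the level $1/3$, and let $b=c'n^{-\beta}$. Let $T(\mathbb P)$ be either $f_{xx}(0)$ or $(W_b*f_{xx})(0)$. Then, for all large $n$,*
$$
\inf_{\hat T}\ \sup_{\mathbb P}\ \mathbb P\big(|\hat T-T(\mathbb P)|\ge z(nb)^{-1/2}\big)\ge c_*.
$$
*The infimum is over all estimators. The supremum is over all processes satisfying (M), (H) and $\|f\|_\infty\le1$.*

When $\|f\|_\infty\le1$, the variance of $Z_f$ is bounded in terms of $W$ alone. Taking $z$ large thus shows that Theorem 3.1(i) fails at bandwidths of order $n^{-\beta}$. Moreover, in the setting of Remark 3.3, the band (4.1) with $b=n^{-\beta-\varepsilon}$ covers $f$ and has half-width $O_P(n^{-(1-\beta-\varepsilon)/2}\sqrt{\log n})$. For large $K$, no estimator achieves a uniform rate faster than $n^{-(1-\beta)/2}$, even at a single point.

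*Proof.* Let $(\zeta_t)$ be the stationary Markov chain on $\{0,1\}$ that at each step is redrawn from the Bernoulli($p$) law with probability $1/m$, and otherwise stays where it is. Given the chain, let the $X_t$ be independent with continuous laws $\mu_{\zeta_t}$. Then $\alpha(k)\le pe^{-k/m}\le C_a\,pm^ak^{-a}$. For $k\ne0$,

$$
\gamma_k(\tau,\tau')=p(1-p)(1-1/m)^{|k|}\psi(\tau)\psi(\tau'),\qquad \psi(\tau):=(\mu_1-\mu_0)\big((-\infty,F^{-1}(\tau)]\big).
$$

Consequently,

$$
2\pi f_{xx}(0)=\tfrac29+2p(1-p)(m-1)\psi(\tfrac13)^2,\qquad |(W_b*f_{xx})(0)-f_{xx}(0)|\le Cbpm^2.\tag{5.1}
$$

Let $A$ be a large constant and put $b=A^{-3/2}n^{-\beta}$. In each of two cases we construct a pair of processes.

*Case $\beta=\beta_a$.* Take $\mu_0=U[0,1]$, $\mu_1=U[0,1/3]$ and $m=An^{1/(1+a)}$. Compare $p=m/n$ with $p=0$. For the first process, $pm^a=A^{1+a}$ and $pm=A^2n^{-(1-\beta)/2}$. The function $\psi$ is uniformly Lipschitz, so (H) holds, and $\psi(1/3)\to2/3$. The chain stays at $0$ throughout the sample with probability tending to $e^{-1}$. The total variation distance between the two samples is therefore at most $1-e^{-1}+o(1)$.

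*Case $\beta=1-\chi$.* Take $p=n^{-1/2}$, $m=An^{\beta/2}$, $\mu_1=U[1,2]$ and $\mu_0=sU[0,1]+(1-s)U[2,3]$. Compare $s(1-p)=1/3$ with $s(1-p)=1/3-p$. The values of $\psi(1/3)$ tend to $-1/3$ and $2/3$, respectively. Here $pm=An^{-(1-\beta)/2}$, and $pm^a\le A^a$ because $\beta\le1/a$. Assumption (H) holds because $|\psi(\tau)-\psi(\tau')|\le2(|\tau-\tau'|/p)^\chi$ and $p^{1-\chi}m=A$. Conditioning on the chain bounds the Kullback–Leibler divergence between the samples by $Cnp^2=C$. Their total variation distance is therefore at most $1-e^{-C}/2$.

In both cases $pm\to0$, so $\|f\|_\infty\le1$ for large $n$. Also $bm\le A^{-1/2}$. By (5.1), for large $A$ the two values of $T$ differ by at least $cA^{1/4}(nb)^{-1/2}$, with $c$ independent of $A$. Choose $A$ with $cA^{1/4}\ge2z$ and apply Le Cam's two-point bound. $\square$

## 6. Conclusions

Smoothed copula periodograms do not converge weakly as functions of frequency, but they nevertheless support simultaneous inference on the whole spectrum. Polynomial mixing with any exponent $a>1$ is enough, and (1.1) gives the exact exponent that limits the bandwidth.

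Some questions remain. The exponent $c$ produced by our proof is small, and we make no claim about finite-sample accuracy. The cumulant condition of [12] covers some non-mixing processes, which are not treated here. Finally, when $\beta<1/(2a-1)$, our results do not determine the minimax rate for estimating $f$ itself under (M) and (H).

## Appendix: Proof of Theorem 3.1

The proof rests on four lemmas, which are stated and proved in Section A.4. Lemma A.1 is the maximal inequality. Lemma A.2 applies it to Fourier transforms over blocks. Lemma A.3 applies it to sums of products of those transforms, and shows that the transforms may be clipped. Clipping is needed because, for $a<2$, rare events can dominate the variance of the estimator. Lemma A.4 identifies the covariances after clipping.

*Conventions.* Constants $c,C$ depend only on $a,K,\chi,\varepsilon,W$, and $n$ is large. We write $L$ for a quantity of the form $C(\log n)^C$, and $\varrho$ for one of the form $Cn^{-c}$. Both may change from line to line. "With high probability" means with probability at least $1-\varrho$. The notation $A\prec B$ means that, with high probability, $A\le LB$ simultaneously for all values of the indices involved.

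A small constant $\delta>0$ is chosen last. The exponent in $\varrho$ never depends on $\delta$. Each of the finitely many terms $n^{C\delta}\varrho$ below is therefore at most $n^{-\delta}$.

Put $\kappa:=(1-1/a)/2$. A covariance of two indicators at lag $k\ne0$ is bounded by $\alpha(|k|)$, and also by the probability of either event. Hence

$$
\sum_k(1+|k|)^\kappa|\gamma_k(x,y)|\le C,\qquad \sum_k|\gamma_k(x,y)-\gamma_k(x',y)|\le C|x-x'|^{2\kappa}.\tag{A.1}
$$

We also use the standard inequality $|\operatorname{Cov}(\xi,\xi')|\le C\alpha(k)\|\xi\|_\infty\|\xi'\|_\infty$ for variables separated by a time gap $k$.

Let $\bar a:=\min(a,5/2)$, $q_0:=n^{\beta_a+\varepsilon/2}$, $\ell:=n^{\rho+1/(1+\bar a)}$ and $\ell_q:=\min(q,\ell)$. If $\rho>0$ is small enough, then for all $q\in[q_0,n]$,

$$
n\ell^{-1-\bar a}\le\varrho,\quad \ell\le\varrho\sqrt n,\quad q^{1-\bar a}\le\varrho,\quad \ell_q^{3-\bar a}\le\varrho q,\quad \ell\ell_q\le\varrho\sqrt{nq}.\tag{A.2}
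$$

For the fourth bound, use $\ell_q\le q$ if $a>2$, and $\ell^{3-a}/q\le n^{2\rho-\varepsilon/2}$ if $a\le2$. Its exponent is uniform in $\rho\le\varepsilon/8$. The fifth then follows from $(\ell\ell_q)^2\le\ell_q^{3-\bar a}\ell^{1+\bar a}\le\ell_q^{3-\bar a}n^{1+4\rho}$.

*Blocks.* For an integer interval $J$, put $D_J(x,\lambda):=\sum_{t\in J}Y_t(x)e^{-\mathrm i\lambda t}$. A *scale* is a power of two in $[q_0,n]$. At scale $q$, define

$$
B_i:=[iq,(i+1)q),\qquad D_i:=D_{B_i},\qquad \Lambda_i:=\sup_{J\subset B_i}\sup_{x,\lambda}|D_J(x,\lambda)|.
$$

Let $\tilde D_i$ be the projection of $D_i$ onto the complex disc of radius $L_0\sqrt q$, with $L_0$ from Lemma A.2. For an interval $I\subset I_q:=\{0,\dots,\lfloor n/q\rfloor-1\}$, put

$$
Q_I(j,\lambda,x,y):=\sum_{i\in I}\Big\{D_{i+j}(x,\lambda)\overline{D_i(y,\lambda)}-\mathbb E\,D_{i+j}(x,\lambda)\overline{D_i(y,\lambda)}\Big\}.
$$

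Define $\tilde Q_I$ in the same way from $\tilde D$.

### A.1. Reduction to finite-dimensional vectors

**Step 1: ranks.** Lemma A.2 at the largest scale gives $|D_{[0,n)}|\prec\sqrt n$. For a function $P$ on the circle, put

$$
\mathcal L(P;x,y):=\frac1{n^2}\sum_{s=0}^{n-1}P(\omega_s)D_{[0,n)}(x,\omega_s)\overline{D_{[0,n)}(y,\omega_s)}-\int Pf_{xy}.
$$

Write $w_\theta(\lambda):=W_b(\omega-\lambda)$, and let TV denote total variation. Then $\|w_\theta\|_1\le C$ and $\|w_\theta\|_\infty+\mathrm{TV}(w_\theta)\le C/b$. We shall repeatedly use

$$
\Big|\frac{2\pi}n\sum_{s=0}^{n-1}h(\omega_s)-\int h\Big|\le\frac{2\pi}n\mathrm{TV}(h).\tag{A.3}
$$

For $x=(r,\tau)$, let $\hat\tau$ be the largest observed $U_t^{(r)}$ with $\hat F_r(X_t^{(r)})\le\tau$, or $0$ if there is none. Put $\hat x:=(r,\hat\tau)$. Almost surely, $d_R^x(\omega_s)=D_{[0,n)}(\hat x,\omega_s)$ for $0<s<n$.

The empirical distribution function of the $U_t^{(r)}$ is within $\Delta:=\sup_x|D_{[0,n)}(x,0)|/n$ of the identity, so its jumps are at most $2\Delta$. Thus $|\hat x-x|\le3\Delta\prec n^{-1/2}$.

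By (H), replacing $f_{\hat x\hat y}$ by $f_{xy}$ costs $\prec\sqrt{nb}\,n^{-\chi/2}\le n^{-\varepsilon/2}$. The term $s=0$ costs $\prec(nb)^{-1/2}$. Hence

$$
\big|\mathbb G_n(\theta)-\sqrt{nb}\,\Re[e^{\mathrm i\varphi}\mathcal L(w_\theta;\hat x,\hat y)]\big|\prec n^{-\varepsilon/2}.\tag{A.4}
$$

The change of centering permitted by (3.1) preserves (A.4), and needs no further attention.

**Step 2: band-limited kernels.** Write $\hat P(k):=\int P(\lambda)e^{-\mathrm ik\lambda}d\lambda$. Let $q$ be a scale, let $R\ge1$ be an integer, and let $P$ be a trigonometric polynomial of degree at most $Rq\le n$. Then

$$
2\pi n\,\mathcal L(P;x,y)=\sum_{t=0}^{n-1}\sum_k\hat P(k)\{Y_{(t+k)\bmod n}(x)Y_t(y)-\gamma_k(x,y)\}.
$$

The quantity $\int P\sum_{|j|\le R}Q_{I_q}\,d\lambda$ is the same sum, restricted to $t<q\lfloor n/q\rfloor$ and without the reduction modulo $n$.

The difference consists of a deterministic term $O(q\|P\|_1)$ and five boundary terms. Each boundary term is at most $\|P\|_1\sup|D_J|\sup|D_{J'}|$, for intervals $J,J'\subset[-n,2n]$ of length at most $3Rq$. Lemma A.2 and (A.2) therefore give

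$$
\Big|2\pi n\,\mathcal L(P;x,y)-\int P\sum_{|j|\le R}Q_{I_q}\,d\lambda\Big|\prec\|P\|_1R^2\big(q+\varrho\sqrt{nq}\big).\tag{A.5}
$$

With $R=1$, Lemma A.3(a),(b) now yields

$$
|\mathcal L(P;x,y)|\prec\|P\|_1\sqrt{q/n}\qquad\text{for all scales }q\text{ and all }P\text{ of degree at most }q.\tag{A.6}
$$

Let $V_M$ be the de la Vallée Poussin kernel with $\hat V_M(k)=1$ for $|k|\le M/2$ and $\hat V_M(k)=0$ for $|k|\ge M$. It satisfies $\|V_M\|_1\le3$ and $\|V_M\|_2\le C\sqrt M$. Jackson's theorem gives $\|w-V_M*w\|_1\le C\,\mathrm{TV}(w)/M$.

From now on, $R$ is the power of two in $[n^{2\delta},2n^{2\delta})$, and $q=q(b)$ is the scale in $[n^{-\delta}/b,\,2n^{-\delta}/b)$. Put $P_\theta:=(V_{Rq}-V_{16q})*w_\theta$. If $M^*$ is the largest scale, then

$$
w_\theta-P_\theta=V_{16q}*w_\theta+\sum_{\text{scales }Rq\le M<M^*}(V_{2M}-V_M)*w_\theta+(w_\theta-V_{M^*}*w_\theta).
$$

Apply (A.6) to all terms but the last. The last has $L^1$ norm at most $C/(nb)$ and variation at most $C/b$, so it is controlled by (A.3) and $|D_{[0,n)}|\prec\sqrt n$. We obtain

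$$
\sqrt{nb}\,|\mathcal L(w_\theta-P_\theta;x,y)|\prec(qb)^{1/2}+\sum_{M\ge Rq}(Mb)^{-1/2}+(nb)^{-1/2}\le Cn^{-\delta/2}.\tag{A.7}
$$

Using $\|h\|_2^2\le\|h\|_1\|h\|_\infty$ for $h=w_\theta-V_{Rq}*w_\theta$, we also have

$$
\sqrt b\,\|w_\theta-P_\theta\|_2\le Cn^{-\delta/2}.\tag{A.8}
$$

Since $\hat P_\theta(k)=0$ for $|k|\le8q$, the offsets $|j|<8$ contribute nothing to (A.5) when $P=P_\theta$. For an interval $J\subset[0,n)$, let $I(J):=\{i\in I_q:iq\in J\}$, and define

$$
S_J(\theta):=\frac1{2\pi}\sqrt{\frac bn}\;\Re\Big[e^{\mathrm i\varphi}\int P_\theta(\lambda)\sum_{8\le|j|\le R}\tilde Q_{I(J)}(j,\lambda,x,y)\,d\lambda\Big].
$$

This is centered and additive in $J$. Note that $bq\le2$ and $q\le2n^{1-\varepsilon}$. By Lemma A.3(b),

$$
|S_J(\theta)|\prec R^2\big(\sqrt{|J|/n}+\varrho\big).\tag{A.9}
$$

Let $\hat\theta:=(b,\omega,\hat x,\hat y,\varphi)$. Combining (A.4), (A.5), (A.7) and Lemma A.3(a) gives $|\mathbb G_n(\theta)-S_{[0,n)}(\hat\theta)|\prec n^{-\delta/2}$.

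**Step 3: discretization.** Let $\nu:=n^{-5\delta/\kappa}$. Partition $\Theta_n$ into cells on which the two components and $q(b)$ are constant, the two quantile levels, $\varphi$ and $\log b$ vary by at most $\nu$, and $\omega$ varies by at most $\nu b$. This can be done with

$$
p\le Cd^2\nu^{-5}n^{1-\varepsilon}\log n\le n^{a-\varepsilon/2}\tag{A.10}
$$

cells. Choose a point $\theta_l$ in the $l$th cell, and let $l(\theta)$ be the index of the cell containing $\theta$.

By (W), $\|w_\theta-w_{\theta'}\|_1\le C\nu$ within a cell. Lemma A.3(b),(c) then bounds the oscillation of $S_{[0,n)}$ on a cell by $\prec R^2(\nu^\kappa+\varrho)\le Cn^{-\delta}$. The same bound applies to the change from $\hat\theta$ to $\theta$. Hence

$$
|\mathbb G_n(\theta)-S_{[0,n)}(\theta_{l(\theta)})|\prec n^{-\delta/2}.\tag{A.11}
$$

**Step 4: the Gaussian fields.** Call $g$ *admissible* if $g=f$, or if $|g-f|\le n^{-2\delta}$ and $g$ depends on each level $(r,\tau)$ only through $(r,\lfloor n\tau\rfloor)$.

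We have $(b/n)\sum_sw_\theta(\omega_s)^2\le C$. So, for admissible $g$, the field $Z_g$ has bounded variance, and its covariance function is within $Cn^{-2\delta}$ of that of $Z_f$. We claim that, uniformly in admissible $g$,

$$
|Z_g(\theta)-Z_g(\theta_{l(\theta)})|\prec n^{-\delta}.\tag{A.12}
$$

By (A.1) and (A.3), each such difference has variance at most $C(\nu+\nu^{2\kappa}+n^{-\varepsilon}+n^{-2\delta})\le Cn^{-2\delta}$. The claim thus holds on any set of $n^C$ points, and it remains to pass to such a set.

For $g=f$, the increments of $N_s$ have variance at most $C(|x-x'|+|y-y'|)^{2\kappa}$. Dudley's entropy bound and Gaussian concentration give $|N_s|\prec1$. They also show that rounding the levels to a mesh $n^{-C}$ changes the $N_s$ by $\prec1/n$. For other admissible $g$ there are only $n^C$ distinct variables $N_s(x,y)$, and again $|N_s|\prec1$.

Finally, by (A.3), rounding $(b,\omega,\varphi)$ to a mesh $n^{-3}$ changes $Z_g$ by at most $C(nb)^{-1/2}\sup|N_s|\prec n^{-\varepsilon/2}$. This proves (A.12).

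### A.2. Proof of part (i) of Theorem 3.1

**Large blocks.** Let $m:=\lfloor n^{26\delta}\rfloor$ and $n_0:=\lceil n^{1-62\delta}\rceil$. Cut $[0,n)$ into $m$ intervals of nearly equal length, and remove the last $n_0$ points of each. Call the remaining intervals $J_1,\dots,J_m$, and put $\Xi_k:=(S_{J_k}(\theta_l))_{l\le p}$.

By (A.9), the removed parts contribute $\prec mR^2(\sqrt{n_0/n}+\varrho)\le Cn^{-\delta}$. Also, with high probability, $\max_k|\Xi_k|_\infty\le B:=Ln^{-9\delta}$. Since $Rq\le4n^{1-\varepsilon+\delta}$, different $\Xi_k$ depend on time intervals at least $n_0/2$ apart.

Let $\xi_k$ be $\Xi_kI\{|\Xi_k|_\infty\le B\}$ minus its mean. By Lemma A.3(d), each coordinate of $\Xi_k$ has $L^s$ norm at most $LR^2$ for a fixed $s>2$. Hölder's inequality then bounds the $L^2$ norm of each coordinate of $\Xi_kI\{|\Xi_k|_\infty>B\}$ by $R^2\varrho$. Hence $G:=\sum_k\xi_k$ satisfies

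$$
|\mathbb G_n(\theta)-G_{l(\theta)}|\prec n^{-\delta/2}.\tag{A.13}
$$

By the same $L^2$ bound and Lemma A.4, the matrix $\sum_k\operatorname{Cov}(\xi_k)$ is entrywise within $Cn^{-\delta/2}$ of the covariance matrix of $Z:=(Z_f(\theta_l))_{l\le p}$.

**Replacement by Gaussian vectors.** Put $\eta:=n^{-\delta/8}$. For each $u\in(-\infty,\infty]^p$, the smooth maximum of [4] provides a function $h$ with

$$
I\{z\le u\}\le h(z)\le I\{z\le u+2\eta\}.
$$

For $r=1,2,3$, the absolute values of its partial derivatives of order $r$ sum to at most $C\eta^{-r}\log^{r-1}(2p)$. We claim that

$$
|\mathbb Eh(G)-\mathbb Eh(Z)|\le Ln^{-\delta/4}.\tag{A.14}
$$

We need a covariance bound for vectors, which we obtain with random signs, as in Rio [19]. Let $A,A'$ be random vectors in $\mathbb R^{p'}$, $p'\le n^C$, separated by a time gap $n_0/2$, with $|A|_1\le1$ and $|A'|_\infty\le1$. If $e$ is a vector of independent random signs, then

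$$
\sum_l\operatorname{Cov}(A_l,A_l')=\mathbb E_e\operatorname{Cov}(e\cdot A,\,e\cdot A').
$$

Here $|e\cdot A|\le1$. Truncate $e\cdot A'$ at $\sqrt{p'}\log n$, and bound the remainder by Hoeffding's inequality. This gives

$$
\Big|\sum_l\operatorname{Cov}(A_l,A_l')\Big|\le L\sqrt{p'}\,n_0^{-a}.\tag{A.15}
$$

Let $\xi_k'\sim N(0,\operatorname{Cov}\xi_k)$ be independent of each other and of the process. Put $T_k:=\sum_{i<k}\xi_i+\sum_{i>k}\xi_i'$. Expand $h(T_k+\xi_k)-h(T_k+\xi_k')$ to second order around $T_k$, and take expectations conditionally on $(\xi'_i)_{i>k}$.

The first- and second-order terms are sums of covariances between derivatives of $h$ at $T_k$ and entries of $\xi_k$ or $\xi_k\xi_k^\top$. They are bounded by (A.15), with $p'=p$ and $p'=p^2$. The remainder is at most $L\eta^{-3}B^3$. Summing over $k$ and using (A.10), we obtain

$$
\Big|\mathbb Eh(G)-\mathbb Eh\Big(\sum_k\xi_k'\Big)\Big|\le Lm\big(\eta^{-2}p\,n_0^{-a}+\eta^{-3}B^3\big)\le L\big(n^{C\delta-\varepsilon/2}+n^{-5\delta/8}\big).
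$$

Gaussian interpolation bounds $|\mathbb Eh(\sum_k\xi_k')-\mathbb Eh(Z)|$ by $L\eta^{-2}$ times the largest difference of covariances, hence by $Ln^{-\delta/4}$. This proves (A.14).

**Conclusion.** Let $u:\Theta_n\to[\eta^{1/2},\infty]$, and let $u^*_l$ be its infimum on the $l$th cell. By (A.13), outside an event of probability $\varrho$,

$$
\{G\le u^*-\eta\}\subset\{\mathbb G_n\le u\}\subset\{G\le u^*+\eta\}.
$$

By (A.14), $\mathbb P(\mathbb G_n\le u)$ therefore lies between $\mathbb P(Z\le u^*-3\eta)$ and $\mathbb P(Z\le u^*+3\eta)$, up to an error $Ln^{-\delta/4}$.

The coordinates of $Z$ with standard deviation below $\sigma_1:=\eta^{1/2}/\log n$ all stay below $\eta^{1/2}/2$, except with probability $pe^{-(\log n)^2/8}$. To the others we apply Nazarov's inequality [5]: if $Z'$ is a centered Gaussian vector with at most $p$ coordinates, all of standard deviation at least $\sigma_1$, then

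$$
\mathbb P(Z'\le z+t)-\mathbb P(Z'\le z)\le t\big(\sqrt{2\log p}+2\big)/\sigma_1\qquad\text{for all }z\text{ and }t>0.
$$

It follows that

$$
|\mathbb P(\mathbb G_n\le u)-\mathbb P(Z\le u^*)|\le Ln^{-\delta/16}.\tag{A.16}
$$

By (A.12), the same argument gives (A.16) with $Z_f$ in place of $\mathbb G_n$. Part (i) follows with $c=\delta/20$. $\square$

### A.3. Proof of parts (ii) and (iii) of Theorem 3.1

Apply (A.9) and (A.11) to the uniform kernel. By (A.1), the bias of the pilot estimator is at most $C\tilde b^\kappa$. Hence

$$
|\tilde f-f|\prec n^{4\delta-\varepsilon/2}+n^{-\varepsilon\kappa},
$$

and $\tilde f$ is admissible with high probability.

For admissible $g$, Gaussian interpolation gives (A.14) with $G=(Z_g(\theta_l))_{l\le p}$. Together with (A.12), this gives (A.16) with $Z_g$ in place of $\mathbb G_n$, and proves (ii).

The bound on $Z_f$ in (iii) follows from (A.12), (A.10) and the Gaussian tail bound. Part (i) transfers it to $\mathbb G_n$. $\square$

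### A.4. Details for the proof of Theorem 3.1

**Lemma A.1.** *Let $\zeta_1,\dots,\zeta_N$ be random vectors in $\mathbb C^p$ with $|\zeta_i|_\infty\le B$ and strong mixing coefficients $\alpha_\zeta$. Write $\zeta_I:=\sum_{i\in I}\zeta_i$. Suppose that $\sum_I\mathbb E|\zeta_{I,l}|^2\le\sigma^2$ for each coordinate $l$ and each family of disjoint intervals $I$. Let $h\ge1$ be an integer, and let $0<\eta\le1/256$ satisfy $\eta\ge2(N/h)\alpha_\zeta(h)$. Then, for an absolute constant $C$,*
$$
\mathbb P\Big(\max_I|\zeta_I|_\infty>C\,16^{\log p/\log(1/\eta)}\log(1/\eta)\,\{\sigma\log(2N)+hB\}\Big)\le2\eta,
$$
*where the maximum is over all intervals. In particular, if $N,p\le n^C$ and $n^{-C}\le\eta\le\varrho$, the threshold is at most $L(\sigma+hB)$.*

*Proof.* Put $\zeta_i=0$ for $i>N$. For a set $A$ of coordinates, let $M_A:=\max_I\max_{l\in A}|\zeta_{I,l}|$. We first show that, if $\pi_0:=\mathbb P(M_A>t)\le1/2$, then

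$$
\mathbb P\big(M_A>r(t+2hB)\big)\le\pi_0^r+\eta,\qquad r=1,2,\dots\tag{A.17}
$$

Call an interval $I$ *large* if $\max_{l\in A}|\zeta_{I,l}|>t$. Let $T_1$ be the smallest multiple of $h$ such that $[1,T_1]$ contains a large interval. Let $T_{k+1}$ be the smallest multiple of $h$ such that $(T_k+h,T_{k+1}]$ contains one. These times are infinite if no such multiple exists.

If $T_r=\infty$, the index set splits into at most $r$ stretches without large intervals and at most $r-1$ stretches of length at most $2h$. In that case $M_A\le r(t+2hB)$.

The event $\{T_k=s\}$ depends only on $\zeta_1,\dots,\zeta_s$. On it, $T_{k+1}<\infty$ requires a large interval after time $s+h$, an event of probability at most $\pi_0$. Summing over the multiples $s$ of $h$ below $N$ gives

$$
\mathbb P(T_{k+1}<\infty)\le\pi_0\,\mathbb P(T_k<\infty)+(N/h)\alpha_\zeta(h).
$$

Iterating proves (A.17).

Now let $A$ consist of one coordinate. Each initial segment is a disjoint union of dyadic intervals, with at most one of each length. So $\|M_A\|_2\le C\sigma\log(2N)$. Chebyshev's inequality and (A.17), with $r=\lceil\log_2(1/\eta)\rceil$, give

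$$
\mathbb P(M_A>t_0)\le2\eta,\qquad t_0:=C\log(1/\eta)\{\sigma\log(2N)+hB\}.
$$

Let $v:=\lfloor1/(2\sqrt\eta)\rfloor$, so that $v\ge\eta^{-1/4}$. Suppose that $\mathbb P(M_A>t_j)\le2\eta$ whenever $|A|\le v^j$. If $|A|\le v^{j+1}$, a union bound gives $\mathbb P(M_A>t_j)\le\sqrt\eta$. Then (A.17), with $r=2$, restores the bound $2\eta$ at the threshold $t_{j+1}:=2(t_j+2hB)$.

All $p$ coordinates are covered after $j\le1+4\log p/\log(1/\eta)$ steps, and $t_j\le2^j(t_0+4hB)$. $\square$

Below, *the grid* has mesh $n^{-\lceil2/\kappa\rceil}\le n^{-4}$ in both the levels and the frequencies.

**Lemma A.2.** *There is $L_0=C(\log n)^C\ge1$ such that, at every scale $q$,*
$$
\mathbb P(\Lambda_i>L_0h)\le Cqh^{-1-\bar a}\qquad\text{for all }h\ge\sqrt q.\tag{A.18}
$$
*Moreover, the following two statements hold with high probability.*

*(a) $\Lambda_i\le L_0(\sqrt q+\ell_q)$ for all scales and all blocks meeting $[-n,2n]$.*

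*(b) For each $r$, no interval between neighboring grid levels contains more than $L\ell$ of the variables $U_t^{(r)}$, $-n\le t\le2n$.*

*Proof.* Since $\Lambda_i\le q$, we may assume $h\le q$. Apply Lemma A.1 to the vectors $(Y_t(x)e^{-\mathrm i\lambda t})$, $t\in B_i$, indexed by grid points $(x,\lambda)$. Here $\sigma^2=Cq$ by (A.1), and we take $\eta=Cqh^{-1-\bar a}\le\varrho$. This proves (A.18) for the maximum $\Lambda'$ over the grid.

If $x^-,x^+$ are neighboring grid levels, the number of observations in $J$ that fall between them is at most $|D_J(x^+,0)-D_J(x^-,0)|+1\le2\Lambda'+1$. Also, $|D_J|$ is $n^2$-Lipschitz in $\lambda$. Hence $\Lambda_i\le3\Lambda'+3$, and (A.18) follows.

Statement (a) is trivial for $q\le\ell$. For $q>\ell$, use (A.18) with $h=\sqrt q+\ell$. Summing over the $O(n/q)$ blocks and then over scales gives probability at most $Ln\ell^{-1-\bar a}\le\varrho$.

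For (b), apply Lemma A.1 to the vectors $(Y_t(x^+)-Y_t(x^-))$, with $h=\lceil\ell\rceil$ and $\eta=Cn\ell^{-1-\bar a}$. Here $\sigma\le C$ by (A.1). $\square$

Since $1<\bar a<3$, integrating (A.18) and using (A.2) gives

$$
\mathbb E\,\Lambda_i^2I\{\Lambda_i>L_0h\}\le Lqh^{1-\bar a}\qquad(h\ge\sqrt q),\tag{A.19}
$$

$$
\mathbb E\,\Lambda_i^4I\{L_0\sqrt q<\Lambda_i\le L_0(\sqrt q+\ell_q)\}\le Lq(\sqrt q+\ell_q)^{3-\bar a}\le\varrho q^2.\tag{A.20}
$$

**Lemma A.3.** *Let $R\ge1$ be any integer. Uniformly in scales $q\le n/R$, non-empty intervals $I\subset I_q$, offsets $|j|\le R$, frequencies and levels, and with constants independent of $R$:*

*(a) $|Q_I-\tilde Q_I|\prec R(q+\varrho\sqrt{nq})$;*

*(b) $|\tilde Q_I|\prec R(q\sqrt{|I|}+\varrho\sqrt{nq})$;*

*(c) $|\tilde Q_I(j,\lambda,x,y)-\tilde Q_I(j,\lambda,x',y')|\prec R\{q+(\nu^\kappa+\varrho)\sqrt{nq}\}$ whenever $|x-x'|,|y-y'|\le\nu$;*

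*(d) $\|\tilde Q_I\|_s\le LR\sqrt{nq}$ for $s=(3+\bar a)/2>2$.*

*Proof.* Round $x,y$ and $\lambda$ to the grid. Clipping is 1-Lipschitz. So, by Lemma A.2(a),(b), the sums of products in $Q_I$ and $\tilde Q_I$ change by $\prec\ell(\sqrt q+\ell_q)\le\varrho\sqrt{nq}$. Their expectations change by $O(1)$. It therefore suffices to prove (a)–(c) on the grid, where there are at most $n^C$ index values.

For (a), put

$$
r_i:=\big(D_{i+j}\overline{D_i}-\tilde D_{i+j}\overline{\tilde D_i}\big)\,I\{\Lambda_i\vee\Lambda_{i+j}\le L_0(\sqrt q+\ell_q)\}.
$$

With high probability, all these indicators equal one. If $q\le\ell$, they always do. If $q>\ell$, then by (A.19) inserting them changes the expectation of the sum by at most $Ln\ell^{1-\bar a}\le L\ell\ell_q\le\varrho\sqrt{nq}$. It thus suffices to bound $\sum_{i\in I}(r_i-\mathbb Er_i)$.

In each of (a), (b) and (c), we now have a sum of centered terms bounded by $B:=L(q+\ell_q^2)$. The $i$th term depends only on the blocks $i$ and $i+j$. Its second moment is at most $v$, where:

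- in (a), $v=\varrho q^2$, by (A.20) and because $r_i=0$ when $\Lambda_i\vee\Lambda_{i+j}\le L_0\sqrt q$;
- in (b), $v=Lq^2$;
- in (c), $v=Lq^2\nu^{2\kappa}$, because $\mathbb E|D_i(x,\lambda)-D_i(x',\lambda)|^2\le Cq\nu^{2\kappa}$ by (A.1).

Terms whose indices differ by $h\ge6R$ are separated by a time gap of at least $hq/2$, even when all offsets $j$ are considered together. For a fixed term, the covariances with such terms sum to at most

$$
CB^2q^{-\bar a}\le L\big(q^{2-\bar a}+q\ell_q^{3-\bar a}\big)\le\varrho q^2.
$$

So the variance condition of Lemma A.1 holds with $\sigma^2=C|I|(Rv+\varrho q^2)$, the terms being set to zero outside $I$.

Take $h=6R\lceil\ell/q\rceil$ and $\eta=Cn\ell^{-1-\bar a}$. Then

$$
hB\le LR(q+\ell\ell_q)\le LR(q+\varrho\sqrt{nq}).
$$

Thus $\sigma+hB$ is at most $L$ times the claimed bound in each case. Divide each coordinate by its claimed bound, apply Lemma A.1, and take a union over the $O(\log n)$ scales. This proves (a)–(c).

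For (d), the terms are bounded by $Lq$. Apply Lemma A.1 with $p=1$, $h=6R\lceil z\sqrt{n/q}\rceil$ and $\eta=Cz^{-1-\bar a}$, where $C\le z\le n$. This gives

$$
\mathbb P\big(|\tilde Q_I|>LRz\sqrt{nq}\big)\le Cz^{-1-\bar a}.
$$

For $z>n$ the probability is zero. Since $s<1+\bar a$, integration proves (d). $\square$

**Lemma A.4.** *With $R$ and $S_J$ as in Section A.1, for all $\theta,\theta'\in\Theta_n$ and all intervals $J\subset[0,n)$,*
$$
\Big|\operatorname{Cov}(S_J(\theta),S_J(\theta'))-\frac{|J|}n\operatorname{Cov}(Z_f(\theta),Z_f(\theta'))\Big|\le C\frac{|J|}nn^{-\delta/2}+R^3\varrho.
$$

*Proof.* Both fields are real parts of $e^{\mathrm i\varphi}$ times a complex field. In each case, conjugating that complex field amounts to replacing $\omega$ by $-\omega$. It therefore suffices to compare the Hermitian covariances of the complex fields. Let $q\le q'$ be the two scales, and mark objects belonging to $\theta'$ with a prime.

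*Centering the factors.* By (A.19), $\mathbb E|D_i-\tilde D_i|^2\le\varrho q$. These differences are bounded by $q$, so their covariance at block distance $h\ge2$ is at most $Cq^{2-\bar a}h^{-\bar a}\le\varrho qh^{-\bar a}$.

Put $A_i:=\tilde D_i-\mathbb E\tilde D_i$. It follows, using also (A.1), that $|\mathbb E\tilde D_i|\le\varrho\sqrt q$ and that, for every finite sequence $z$,

$$
\Big\|\sum_iz_iD_i\Big\|_2\le C\sqrt q\,|z|_2,\qquad\Big\|\sum_iz_i(D_i-A_i)\Big\|_2\le\varrho\sqrt q\,|z|_2.\tag{A.21}
$$

Hence replacing $\tilde D$ by $A$ changes $\tilde Q_I$ by at most $\varrho\sqrt{nq}$ in $L^2$. By Lemma A.3(d), it changes $\operatorname{Cov}(\tilde Q_I,\tilde Q'_{I'})$ by at most $R\varrho n\sqrt{qq'}$.

After this replacement, the covariance is a sum over $(i,i')$ of a fourth cumulant and two products of second moments.

*The cumulants.* The four blocks involved have total length at most $4q'$. Since $|j'|\ge8$, the smallest interval containing them has length $\Delta\ge\max\{9q',\operatorname{dist}(B_i,B'_{i'})\}$. They therefore split into two groups separated by a gap of at least $\Delta/6$.

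A cumulant vanishes when the two groups are independent. Applying the covariance inequality to each moment in its expansion thus bounds it by $Lqq'\Delta^{-a}$. The sum over $(i,i')$ is at most $Ln(q')^{1-a}\le\varrho n\sqrt{qq'}$.

*The products.* Each of the two sums of products has the form $\sum_{i,i'}M_{ii'}M'_{ii'}$, where the matrices have at most $n/q'$ columns. By (A.21), their operator norms are at most $C\sqrt{qq'}$. Replacing $A$ by $D$ changes them by at most $\varrho\sqrt{qq'}$ in operator norm. The Cauchy–Schwarz inequality for the Hilbert–Schmidt norm shows that each sum changes by at most $(n/q')\varrho qq'\le\varrho n\sqrt{qq'}$.

*Summation.* Sum over $j,j'$ and integrate against $P:=P_\theta$ and $P':=P_{\theta'}$. The Hermitian covariance of the complex fields behind $S_J(\theta)$ and $S_J(\theta')$ becomes

$$
\frac{\sqrt{bb'}}{4\pi^2n}\sum_{t\in T,\,t'\in T'}v(t-t')+O(R^3\varrho),
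$$

where the intervals $T,T'$ differ from $J$ by $O(q')$ points, and

$$
v(h):=\sum_{k,k'}\hat P(k)\overline{\hat P'(k')}\big\{\gamma_{h+k-k'}(x,x')\gamma_h(y,y')+\gamma_{h+k}(x,y')\gamma_{h-k'}(y,x')\big\}.
$$

Only $|k|\le Rq$ contributes. So (A.1) gives

$$
\sum_h|v(h)|\le CRq,\qquad\sum_h\min(|h|,n)|v(h)|\le CRq\,(n^{1-\kappa}+Rq).
$$

The number of pairs with $t-t'=h$ is $|J|+O(\min(|h|,n)+q')$. By Parseval's identity, $\sum_hv(h)=(2\pi)^3\Gamma(P,P')$, where

$$
\Gamma(P,P'):=\int P(\lambda)\Big\{P'(\lambda)f_{xx'}(\lambda)\overline{f_{yy'}(\lambda)}+P'(-\lambda)f_{xy'}(\lambda)\overline{f_{yx'}(\lambda)}\Big\}d\lambda.
$$

The Hermitian covariance therefore equals

$$
\frac{|J|}n\,2\pi\sqrt{bb'}\,\Gamma(P,P')+O(R^3\varrho).
$$

By (A.8) and the Cauchy–Schwarz inequality, replacing $(P,P')$ by $(w_\theta,w_{\theta'})$ changes $\sqrt{bb'}\,\Gamma$ by $O(n^{-\delta/2})$.

Finally, by (2.2), the Hermitian covariance for $Z_f$ is the Riemann sum of $2\pi\sqrt{bb'}\,\Gamma(w_\theta,w_{\theta'})$ over the Fourier frequencies other than $0$ and $\pi$. By (A.3) and the $\kappa$-Hölder continuity of $f$ in frequency, this sum differs from the integral by $O(n^{-\varepsilon}+n^{-\kappa})$. $\square$
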